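\documentclass[aps,pre,notitlepage,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Virtual temperatures and the efficiency of quantum Otto engines with finite-time thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The efficiency of a quasi-static quantum Otto engine is known to be at most $1-T_{\min}/T_h$, where $T_{\min}$ is the minimum virtual temperature of the working medium. This improves on the Carnot bound only if $T_{\min}$ exceeds the cold temperature $T_c$. We derive bounds that hold for isochores of any duration, for all rates obeying detailed balance, and without this condition on $T_c$. They involve virtual temperatures attached to loops of energy levels. The exact maximum efficiency is obtained for any number of levels when one isochore is complete, and for up to four levels when neither is. As a result, the quasi-static bound survives for three-level media and for two standard models of coupled spins, while other four-level media can exceed it. For any number of levels and two incomplete isochores, we prove an explicit gap to the Carnot efficiency. If the reservoirs couple only adjacent levels and $T_{\min}>T_c$, it gives $\eta\le 1-(3T_{\min}+T_c)/(4T_h)$.
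\end{abstract}
\maketitle

\section{Introduction}

An engine that delivers power must leave each reservoir before coming to equilibrium with it. For a quantum Otto engine \cite{Quan} based on a two-level system, this reduces the work per cycle but leaves the efficiency unchanged. The efficiency is also unchanged if all the populations of a multilevel medium relax at a common rate \cite{Uzdin}. In general, however, different transitions relax at different speeds, and the efficiency depends on kinetic details that are seldom known. This leads to the question: What limit does the energy spectrum alone place on the efficiency when thermalization is incomplete?

For complete thermalization, spectral bounds below the Carnot value were found for coupled spins \cite{Thomas,Mehta} and for three-level media \cite{Sonkar25}. A bound based on isentropic thermal states was given in Ref.~\cite{Gelbwaser}. Recently, Sonkar and Johal \cite{Sonkar26} used virtual temperatures \cite{Brunner,Skrzypczyk} and majorization to treat $n$ levels that do not cross. With the adjacent gaps changing from $\omega_i$ to $\omega_i'$, and for $T_{\min}>T_c$, their result is
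\begin{equation}
\eta\le\eta_{\rm ub}=1-\frac{T_{\min}}{T_h},\qquad
T_{\min}=\min_i T_i,\qquad T_i=T_h\frac{\omega_i'}{\omega_i}.
\label{old}
\end{equation}
They left the extension to finite-time cycles open. Incomplete thermalization is known to be able to raise the efficiency through residual coherence \cite{Chand}. For continuous machines, the network theory of master equations \cite{Schnakenberg} shows that the performance cannot exceed that of the best circuit of transitions \cite{Gonzalez}. That argument relies on a steady state. Periodic driving can pump currents around circuits even when detailed balance holds at each instant \cite{Raz}, so a stroke engine needs a separate analysis.

In this paper, we attach a virtual temperature to each loop of levels and prove three results. First, if one isochore is complete, the optimal bound is set by the lowest virtual temperature \emph{above} $T_c$ among all pairs of levels. This contains Eq.~(\ref{old}) and is always below the Carnot value. Second, for any number of levels and any durations, loops driven against the second law carry at most one third of the entropy production. This gives a gap to the Carnot efficiency that is independent of the kinetics. Third, for up to four levels we find the exact maximum efficiency over all rates and durations. It shows precisely when Eq.~(\ref{old}) can be exceeded, without any role for coherence.

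The common method is to write the population change in a cycle as a positive combination of elementary loops. Loops made of two levels are the complete Otto cycles used heuristically in Ref.~\cite{Mehta}. We set $k_{\rm B}=1$, denote unit vectors by $e_i$, and write $[x]_+=\max(x,0)$. Ratios and logarithms of vectors are taken entrywise, and $D(P\|Q)=\sum_ip_i\ln(p_i/q_i)$ is the relative entropy.

\section{Finite-time Otto cycle}

Consider an $n$-level medium with energies $E_i$ at the hot reservoir and $E_i'$ at the cold one, with $T_h>T_c>0$. Primes refer to the cold side throughout. The work strokes carry the population of $E_i$ to $E_i'$, and back, without change. This holds for slow driving, for a shortcut to adiabaticity, and at any speed if the Hamiltonians along the stroke commute. The order of the levels may differ on the two sides.

On the hot isochore, the populations obey
\begin{equation}
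\dot p_j=\sum_{i\ne j}(p_ik_{ij}-p_jk_{ji}),\qquad
c_{ij}\equiv\pi_ik_{ij}=\pi_jk_{ji},
\label{master}
\end{equation}
where $\pi_i\propto e^{-E_i/T_h}$ is the thermal distribution and the rates $k_{ij}\ge0$ are constant. This is the weak-coupling dynamics of a nondegenerate system \cite{Davies}. The cold populations $p'(t)$ obey a similar equation with $\pi_i'\propto e^{-E_i'/T_c}$. We rescale time so that each isochore runs over $0\le t\le1$. Thus $k_{ij}$ is a rate multiplied by a duration, and a statement about all rates covers all durations.

Some rates may vanish. We only require that the two reservoirs together connect all the levels. The map over one period is then an irreducible stochastic matrix with positive diagonal. Hence there is a unique limit cycle, which has strictly positive populations and depends continuously on the rates.

Let $P=p(1)=p'(0)$ and $P'=p'(1)=p(0)$ be the distributions at the end of the hot and cold isochores, and let $\delta=P-P'$. The heats absorbed by the medium and the efficiency are
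\begin{equation}
Q_h=E\cdot\delta,\qquad Q_c=-E'\cdot\delta,\qquad \eta=1+\frac{Q_c}{Q_h}.
\end{equation}
All bounds on $\eta$ below refer to $Q_h>0$. With $\eta_C=1-T_c/T_h$, the entropy produced per cycle is
\begin{equation}
\Sigma=a\cdot\delta=\frac{Q_h}{T_c}(\eta_C-\eta),\qquad
a=\frac{E'}{T_c}-\frac{E}{T_h}=\ln\frac{\pi}{\pi'}+{\rm const}.
\label{Sigma}
\end{equation}
It also equals $\int_0^1(\sigma+\sigma')\,dt$, where
\begin{equation}
\sigma(t)=\sum_{i<j}c_{ij}(f_i-f_j)\ln\frac{f_i}{f_j}\ge0,\qquad f=\frac{p(t)}{\pi},
\end{equation}
and $\sigma'$ is its cold counterpart. So $\Sigma$ vanishes only if the populations are constant and each coupled pair is in equilibrium with its reservoir.

\section{Loop virtual temperatures}
\label{loops}

We define a \emph{loop} of order $k\ge1$ as a vector $v$ with $k$ entries equal to $+1$, $k$ entries equal to $-1$, and the rest zero. It describes the hot reservoir moving population from $k$ levels to $k$ others, and the cold reservoir moving it back. We call $a\cdot v$ its affinity. For $E\cdot v\ne0$, its virtual temperature is
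\begin{equation}
T_v=T_h\frac{E'\cdot v}{E\cdot v},\qquad\text{so that}\qquad
a\cdot v=(E\cdot v)\frac{T_v-T_c}{T_cT_h}.
\label{Tv}
\end{equation}
For $v=e_j-e_i$, this is the virtual temperature $T_{ij}$ of the state with populations $\pi$ and energies $E'$, which is the passive state of Ref.~\cite{Sonkar26}. In general, $T_v$ is a virtual temperature of $k$ copies of that state, in the sense of Ref.~\cite{Skrzypczyk}.

For a given family of loops, let $T_+$ be the smallest $T_v$ above $T_c$, and $T_-$ the largest $T_v$ below $T_c$. We set $T_\pm=\pm\infty$ if there is no such value.

\medskip\noindent
{\it Lemma 1}: Let $\delta=\sum_vw_vv$ with $w_v>0$, where the loops belong to the family and none has $T_v=T_c$. Define $\Sigma_-=\sum_vw_v[-a\cdot v]_+$. If $\Sigma_-\le\epsilon\Sigma$, then
\begin{equation}
\eta\le\eta_C-\frac1{T_h}\left[\frac{1+\epsilon}{T_+-T_c}+\frac{\epsilon}{T_c-T_-}\right]^{-1}.
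\label{general}
\end{equation}
In particular, if all the affinities are positive, then
\begin{equation}
\eta\le1-\frac{T_+}{T_h}.
\label{sharp}
\end{equation}

To see this, note that only loops with $E\cdot v>0$ add to $Q_h$. For these, Eq.~(\ref{Tv}) gives $E\cdot v=T_cT_h|a\cdot v|/|T_v-T_c|$, with $T_v\ge T_+$ for a positive affinity and $T_v\le T_-$ for a negative one. The positive terms of $\sum_vw_v\,a\cdot v$ add up to $\Sigma+\Sigma_-$. Therefore
\[
\frac{Q_h}{T_cT_h}\le\frac{\Sigma+\Sigma_-}{T_+-T_c}+\frac{\Sigma_-}{T_c-T_-},
\]
and Eq.~(\ref{Sigma}) yields Eq.~(\ref{general}). Setting $\epsilon=0$ gives Eq.~(\ref{sharp}).

Conversely, every loop with $T_c<T_v<T_h$ can be realized as an engine of efficiency $1-T_v/T_h$. Choose the sign of $v$ so that $E\cdot v>0$, and write $v=\sum_{r=1}^k(e_{j_r}-e_{i_r})$. Let the hot reservoir couple $i_r$ to $j_r$, and the cold one couple $j_r$ to $i_{r+1}$, with $i_{k+1}=i_1$. Attach each remaining level to $i_1$ through the hot reservoir only. Conservation of probability on the two isochores then forces $\delta=wv$. Since $a\cdot v>0$, the coupled pairs cannot all be in equilibrium. So $\Sigma=w\,a\cdot v>0$ and $w>0$. This engine delivers positive work at efficiency $1-T_v/T_h$, for any durations of the isochores.

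\section{One complete isochore}

We begin with the case in which the medium reaches equilibrium with at least one reservoir.

\medskip\noindent
{\it Theorem 1}: Let $n$ be arbitrary, and let one isochore end in the thermal state. Then Eq.~(\ref{sharp}) holds, with $T_+$ taken over the pair temperatures $T_{ij}$. If $T_+<T_h$, equality is attained for suitable rates on the other isochore.

Suppose that $P'=\pi'$, and let $G_{ij}$ be the probability of going from $i$ to $j$ during the hot isochore. Detailed balance gives $\pi_iG_{ij}=\pi_jG_{ji}$. With $f=\pi'/\pi\propto e^{-a}$, we get
\begin{equation}
\delta=\sum_{(i,j):\,a_j>a_i}\pi_iG_{ij}(f_i-f_j)\,(e_j-e_i).
\end{equation}
Every weight is nonnegative and every affinity is positive, so Lemma 1 applies. Equality holds if the hot reservoir couples only the pair with $T_{ij}=T_+$. Exchanging the two isochores reverses the signs of both $\delta$ and $a$, so the case $P=\pi$ follows in the same way.

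Without level crossing, the smallest $T_{ij}$ belongs to an adjacent pair \cite{Sonkar26}. Hence $T_+=T_{\min}$ for $T_{\min}>T_c$, and Eq.~(\ref{old}) is recovered under weaker assumptions. For $T_{\min}\le T_c$, Eq.~(\ref{old}) says nothing beyond the second law, whereas Theorem 1 stays strictly below $\eta_C$. This improvement applies to the quasi-static cycle too.

\section{Two incomplete isochores}

When neither isochore is complete, loops of higher order appear, and some may run against their affinity. To describe them, we construct a network with two layers, each containing a copy of the $n$ levels. The edges of the hot (cold) layer are the transitions allowed by the hot (cold) reservoir. A rung joins the two copies of each level.

A simple circuit that visits both layers defines a loop $v$. Here $v_i=+1$ if it crosses rung $i$ from the hot to the cold layer, $v_i=-1$ for the opposite crossing, and $v_i=0$ otherwise. We call these loops \emph{admissible}. If all transitions are allowed, then every loop is admissible.

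Let $\bar P=\int_0^1p(t)\,dt$ and $\bar P'=\int_0^1p'(t)\,dt$ be the time-averaged distributions, and define
\begin{equation}
\epsilon=\frac{D(P\|\bar P)+D(P'\|\bar P')}{\Sigma}.
\label{eps}
\end{equation}

\medskip\noindent
{\it Theorem 2}: Let $n$, the rates and the durations be arbitrary. Take $T_\pm$ over the admissible loops, and suppose that none of them has $T_v=T_c$. Then Eq.~(\ref{general}) holds with $\epsilon$ from Eq.~(\ref{eps}), and $\epsilon<1/3$. In particular,
\begin{equation}
\eta\le\eta_C-\frac{3\Delta}{5T_h},\qquad\Delta=\min_v|T_v-T_c|.
\label{gap}
\end{equation}

For the proof, we assign to each hot edge the integrated current $c_{ij}(\bar p_i/\pi_i-\bar p_j/\pi_j)$, and similarly to each cold edge. Rung $i$ carries the current $\delta_i$ from the hot to the cold layer. These currents are conserved at every node. By repeatedly following them around a simple circuit and subtracting the smallest current on it, we write them as a positive sum of circuits. Each circuit crosses its edges and rungs in the direction of the current. Thus
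\begin{equation}
\delta=\sum_vw_vv,\qquad v_i\delta_i>0\ \text{ whenever }v_i\ne0.
\label{conformal}
\end{equation}

Along a circuit, $\bar P/\pi$ decreases in the hot layer and $\bar P'/\pi'$ decreases in the cold layer. So no circuit stays in one layer, and
\[
v\cdot\ln(\bar P/\pi)\le0\le v\cdot\ln(\bar P'/\pi').
\]
With $\ell=\ln(\bar P'/\bar P)$, this implies $-a\cdot v\le v\cdot\ell$. Using Eq.~(\ref{conformal}), we obtain
\begin{equation}
\Sigma_-\le\sum_vw_v\sum_i[v_i\ell_i]_+=\sum_i[\delta_i\ell_i]_+.
\end{equation}
Now let $d(x\|y)=x\ln(x/y)-x+y\ge0$. The identity
\[
\delta_i\ell_i=d(p_i\|\bar p_i)+d(p_i'\|\bar p_i')-d(p_i\|\bar p_i')-d(p_i'\|\bar p_i),
\]
in which $p_i$ and $p_i'$ are the entries of $P$ and $P'$, gives $\Sigma_-\le\epsilon\Sigma$. Lemma 1 then yields Eq.~(\ref{general}). The inequality $\epsilon<1/3$ is proved in Appendix~\ref{appA}, and Eq.~(\ref{gap}) follows from $1+2\epsilon<5/3$.

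Thus, no choice of rates or durations brings the engine arbitrarily close to the Carnot efficiency, unless $T_c$ equals one of finitely many loop temperatures. Suppose that all transitions are allowed and that the loop temperature nearest to $T_c$ lies between $T_c$ and $T_h$. Then the construction of Sec.~\ref{loops} attains $\eta_C-\eta=\Delta/T_h$, so Eq.~(\ref{gap}) determines the smallest gap within a factor $5/3$.

An important case is that of reservoirs which couple only adjacent levels, with no level crossing and $T_{\min}>T_c$. The network is then a ladder, whose simple circuits cross exactly two rungs. The admissible loops are pairs, so $T_+=T_{\min}$ and $T_-=-\infty$. We obtain, for every $n$,
\begin{equation}
\eta\le\frac{\eta_{\rm ub}+\epsilon\,\eta_C}{1+\epsilon}\le1-\frac{3T_{\min}+T_c}{4T_h}.
\label{ladder}
\end{equation}
So at least three quarters of the distance between $\eta_{\rm ub}$ and $\eta_C$ is retained at any speed. If each reservoir connects all the levels and both durations grow, then $P,\bar P\to\pi$ and $P',\bar P'\to\pi'$, while $\Sigma$ has a positive limit. Hence $\epsilon\to0$, and Eq.~(\ref{ladder}) reduces to Eq.~(\ref{old}). At finite durations a correction is necessary, as shown in Appendix~\ref{appC}.

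\section{Maximum efficiency for up to four levels}

For small media, the loops of negative affinity can be removed altogether by choosing a different decomposition.

\medskip\noindent
{\it Theorem 3}: Let $n\le4$, and take $T_+$ over all loops. If $T_+<T_h$, the maximum efficiency over all rates and durations is $1-T_+/T_h$. Otherwise, no engine is possible.

Attainability was shown in Sec.~\ref{loops}. By Lemma 1, it remains to show that $\delta$ lies in the cone generated by the loops of positive affinity. This cone is closed and independent of the rates. By continuity, we may therefore assume that all rates are positive and that each isochore has distinct relaxation eigenvalues.

Consider a single isochore. The vector $f=p/\pi$ obeys $\dot f=-Af$, where $(Af)_i=\sum_{j\ne i}k_{ij}(f_i-f_j)$. The matrix $A$ is self-adjoint in the inner product weighted by $\pi$, with eigenvalues $0<\lambda_1<\dots<\lambda_{n-1}$. We define the outflow $u=p(0)-p(1)$ and the midpoint $m=[f(0)+f(1)]/2$. They are related by
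\begin{equation}
u/\pi=\tilde Am,\qquad\tilde A=2\tanh(A/2).
\label{tanh}
\end{equation}
So, for any vector $v$ whose entries sum to zero,
\begin{equation}
v\cdot m=R(v,u),\qquad R(v,u)\equiv v\cdot\tfrac12\coth(A/2)\,(u/\pi).
\label{R}
\end{equation}
The form $R$ is symmetric and positive definite on such vectors. The following properties are proved in Appendix~\ref{appB}.

\medskip\noindent
{\it Lemma 2}: (i) For $n\le4$, $R(e_i-e_j,e_i-e_k)\ge0$ for all $i,j,k$. (ii) For $n=4$, if $u_1,u_2\ge0$ and $m_1\ge m_3,m_4$, then $m_1m_2\ge m_3m_4$.

\medskip
In the Otto cycle, $u=-\delta$ on the hot isochore and $u=\delta$ on the cold one. The midpoints are $m=(P+P')/(2\pi)$ and $m'=(P+P')/(2\pi')$, so that
\begin{equation}
a\cdot v=v\cdot\ln m'-v\cdot\ln m.
\label{mid}
\end{equation}
Let $\delta\ne0$. Exchanging the isochores and relabelling the levels if necessary, we may assume that $\delta_1>0$ is an entry of largest modulus. There are two cases.

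If $\delta_1$ is the only positive entry, then $\delta=\sum_{k>1}|\delta_k|(e_1-e_k)$. By Lemma 2(i), $R(e_1-e_k,\delta)>0$ on either isochore whenever $\delta_k\ne0$. Equation~(\ref{R}) gives $m_1'>m_k'$ and $m_1<m_k$. By Eq.~(\ref{mid}), each loop in the sum has positive affinity.

Otherwise, $\delta=(x,y,-z,-w)$ with $x,y,z,w>0$ and $x\ge z,w$. Since $x+y=z+w$, we have $y\le z,w$, and
\begin{equation}
\delta=y\,v^*+(z-y)(e_1-e_3)+(w-y)(e_1-e_4),\qquad v^*=(1,1,-1,-1).
\end{equation}
The form $R$ is nonnegative on any two of these three loops. For example,
\[
R(v^*,e_1-e_3)=R(e_1-e_4,e_1-e_3)+R(e_3-e_2,e_3-e_1)\ge0.
\]
Hence $v\cdot m'\ge0\ge v\cdot m$ for each of them, with strict inequalities if its weight is positive. As before, a pair with positive weight has positive affinity. For $v^*$, Lemma 2(ii) gives $m_1'm_2'\ge m_3'm_4'$. On the hot side, $m_1\le m_3,m_4$ and $m_1+m_2<m_3+m_4$, so that
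\[
m_1m_2<m_3m_4-(m_3-m_1)(m_4-m_1)\le m_3m_4.
\]
Equation~(\ref{mid}) now gives $a\cdot v^*>0$, which completes the proof.

We can now decide when Eq.~(\ref{old}) holds in finite time. Label the levels by increasing energy, and assume no crossing and $T_c<T_{\min}<T_h$. For $n\le3$, all loops are pairs, so the maximum is $\eta_{\rm ub}$. For $n=4$, there are three further loops up to sign, with $E\cdot v$ equal to $\omega_1+\omega_3$, $\omega_1+2\omega_2+\omega_3$ and $\omega_3-\omega_1$. The temperatures of the first two are weighted means of the $T_i$. The third has, for $\omega_1\ne\omega_3$,
\begin{equation}
T_*=T_h\frac{\omega_3'-\omega_1'}{\omega_3-\omega_1}.
\end{equation}
Therefore, \emph{a four-level engine can exceed $\eta_{\rm ub}$ if and only if $T_c<T_*<T_{\min}$}, and its maximum efficiency is then $1-T_*/T_h$.

For instance, take $\omega=(5,5,10)$, $\omega'=(4,4,6)$, $T_h=10$ and $T_c=3$. Then $T_{\min}=6$ and $T_*=4$. So $\eta_{\rm ub}=0.4$, while the maximum is $0.6$ and $\eta_C=0.7$. The maximum is reached when the hot reservoir couples the pairs $(1,2)$ and $(3,4)$, and the cold one couples $(1,3)$ and $(2,4)$. By continuity, $\eta$ stays near $0.6$ if all the other transitions are given small rates. This same engine falls to $\eta\le0.4$ when it is allowed to thermalize completely.

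\section{Coupled spins: two examples}

We first take the XY model of Ref.~\cite{Sonkar26}, with two spin-1/2 particles, coupling $J>0$, anisotropy $\gamma$, and a field lowered from $B_1$ to $B_2>0$. Its energies are $(-2K,-2J,2J,2K)$, where $K=\sqrt{B^2+\gamma^2J^2}$ takes the values $K_1>K_2>J$. Since $\omega_1=\omega_3$, the loop defining $T_*$ carries no heat. The loop temperatures below $T_h$ are
\begin{equation}
T^{(s)}=T_h\frac{K_2+sJ}{K_1+sJ},\qquad s=-1,0,1,
\end{equation}
in increasing order. By Theorem 3, the maximum efficiency over all rates and durations is
\begin{equation}
\eta_{\max}=\frac{K_1-K_2}{K_1+sJ},
\end{equation}
where $s$ is the smallest value for which $T^{(s)}>T_c$. If there is none, no engine is possible. The case $s=-1$ is the quasi-static bound of Ref.~\cite{Sonkar26}, which is thus valid and attainable in finite time. The other two cases cover temperatures at which that bound is no better than $\eta_C$.

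For the isotropic XXX model, the gaps are $(2B-8J,\,8J,\,2B)$, with $B_1>B_2>4J>0$. Here $\omega_3-\omega_1=8J$ is independent of the field, so $T_*=T_h$. For $T_{\min}>T_c$, we obtain
\begin{equation}
\eta_{\max}=\frac{B_1-B_2}{B_1-4J}.
\end{equation}
This is the bound derived for complete thermalization by Thomas and Johal \cite{Thomas}. As the Hamiltonians at different fields commute, it now holds with all four strokes of arbitrary duration.

\section{Conclusions}

We have extended the virtual-temperature bound on the Otto efficiency to finite-time thermalization. The minimum virtual temperature is replaced by the lowest loop temperature above $T_c$. This gives the exact maximum for any medium with one complete isochore, where pairs of levels suffice, and for any medium with at most four levels. Incomplete thermalization allows a single system to use virtual temperatures of several copies, and so to exceed the quasi-static bound. For arbitrary media, the loop temperatures nearest to $T_c$ set a gap to the Carnot efficiency that is independent of all rates and durations.

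The analysis assumes work strokes that preserve populations, and rates that are constant during each isochore. The constant $1/3$ in Theorem 2 is not claimed to be optimal. The exact maximum for five or more levels with two incomplete isochores remains open, as does the inclusion of transitions during the work strokes.

\appendix

\section{Proof of $\epsilon<1/3$}
\label{appA}

Consider one isochore. Let two times $s,r\in[0,1]$ depend on a parameter $\theta$, with $\dot r>0$. We first show that
\begin{equation}
\frac{d}{d\theta}D\big(p(s)\|p(r)\big)\le\frac{(\dot r-\dot s)^2}{4\dot r}\,\sigma(s).
\label{diff}
\end{equation}
Put $f=p(s)/\pi$, $g=p(r)/\pi$ and $\nu=\dot s/\dot r$. By Eq.~(\ref{master}), the left side equals $\dot r\sum_{i<j}c_{ij}X_{ij}$, where
\[
X_{ij}=(g_i-g_j)\Big(\frac{f_i}{g_i}-\frac{f_j}{g_j}\Big)-\nu(f_i-f_j)z,\qquad z=\ln\frac{f_ig_j}{f_jg_i}.
\]
Let $F=\ln(f_i/f_j)$ and $\Lambda=(f_i-f_j)/F>0$, with $\Lambda=f_i$ if $F=0$. The first term of $X_{ij}$ is
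\[
2\sqrt{f_if_j}\,\big[\cosh(F/2)-\cosh(z-F/2)\big]\le\Lambda z(F-z).
\]
The inequality holds because the convex function $\cosh\sqrt y$ lies above its tangent at $y=F^2/4$. It is the dual form of the quadratic bound on current fluctuations \cite{Gingrich}. Thus
\[
X_{ij}\le\Lambda\big[(1-\nu)Fz-z^2\big]\le\tfrac14(1-\nu)^2\Lambda F^2 .
\]
Since $\sigma(s)=\sum_{i<j}c_{ij}\Lambda F^2$, Eq.~(\ref{diff}) follows.

Write $\Sigma[s_1,s_2]=\int_{s_1}^{s_2}\sigma\,ds$. For $0<t\le1$, we integrate Eq.~(\ref{diff}) along three paths to get
\begin{align}
D\big(p(1)\|p(t)\big)&\le\frac{(1-t)^2}{4t}\,\Sigma[0,1],\label{I}\\
D\big(p(0)\|p(1)\big)&\le\Sigma[0,\tfrac12],\label{II}\\
D\big(p(1)\|p(t)\big)&\le D\big(p(1)\|p(0)\big)+\Sigma[\tfrac12,1].\label{III}
\end{align}
For Eq.~(\ref{I}), take $s=\theta$ and $r=t\theta$ with $0\le\theta\le1$. For Eq.~(\ref{II}), take $s=\frac12-\theta$ and $r=\frac12+\theta$ with $0\le\theta\le\frac12$. This is the inequality of Shiraishi and Saito \cite{Shiraishi}, whose comparison of two times is generalized by Eq.~(\ref{diff}). For Eq.~(\ref{III}), take $r=\theta$ with $0\le\theta\le t$, while $s$ goes from $1$ to $1-t/2$ and back at unit speed. The outward part contributes $\Sigma[1-t/2,1]$ and the return contributes nothing.

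Now define $\Gamma(t)=D(P\|p(t))+D(P'\|p'(t))$. Equation~(\ref{I}), applied to both isochores, gives $\Gamma(t)\le(1-t)^2\Sigma/(4t)$. Next, $D(p(1)\|p(0))=D(p'(0)\|p'(1))$ in the limit cycle. So Eq.~(\ref{III}) for the hot isochore and Eq.~(\ref{II}) for the cold one give
\[
D\big(P\|p(t)\big)\le\Sigma'[0,\tfrac12]+\Sigma[\tfrac12,1].
\]
Adding the inequality with the isochores exchanged, we get $\Gamma(t)\le\Sigma$. Finally, the convexity of $D$ in its second argument yields
\begin{equation}
\epsilon\le\frac1\Sigma\int_0^1\Gamma(t)\,dt\le\frac16+\int_{1/6}^1\frac{(1-t)^2}{4t}\,dt=\frac{\ln6}{4}-\frac{37}{288}<\frac13.
\end{equation}

\section{Proof of Lemma 2}
\label{appB}

\noindent\textbf{Part (i).} We may assume that $i,j,k$ are distinct. For a function $\psi$, let $R_\psi=(e_i-e_j)\cdot\psi(A)[(e_i-e_k)/\pi]$. We must show that $R_{g/x}\ge0$, where $g(x)=(x/2)\coth(x/2)$. Only the values of $g$ at the nonzero eigenvalues matter.

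Let $n=4$, and let $l$ be the fourth level. Clearly, $R_1=1/\pi_i>0$. With $\phi=(e_i-e_j)/\pi$ and $\chi=(e_i-e_k)/\pi$, we have
\[
R_x=\sum_{s<t}c_{st}(\phi_s-\phi_t)(\chi_s-\chi_t)\ge-\frac{c_{jk}}{\pi_j\pi_k},
\]
since only the edge $jk$ gives a negative term.

Next, $R_{1/x}$ is the $jk$ entry of the inverse of the Laplacian ${\rm diag}(\pi)A$ with row and column $i$ removed. The determinant $\tau$ of this $3\times3$ matrix is independent of $i$. Summing the principal $3\times3$ minors of $A$ gives $\tau=\lambda_1\lambda_2\lambda_3\prod_s\pi_s$. By Cramer's rule,
\[
R_{1/x}=\frac{c_{jk}d_l+c_{jl}c_{kl}}{\tau},\qquad d_l=\sum_{s\ne l}c_{ls}.
\]
The variational principle for $\lambda_1$, applied to $e_l$, gives $d_l\ge\lambda_1\pi_l(1-\pi_l)\ge\lambda_1\pi_l\pi_i$. Therefore
\begin{equation}
R_{1/x}\ge\frac{c_{jk}}{\lambda_2\lambda_3\pi_j\pi_k}\ge0,\qquad R_x+\lambda_2\lambda_3R_{1/x}\ge0.
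\label{Rx}
\end{equation}

Let $b_0+b_1x+b_2x^2$ agree with $g$ at $\lambda_1,\lambda_2,\lambda_3$. Its coefficients have three properties.

(a) $b_2\ge0$, because $g''=(g-1)/[2\sinh^2(x/2)]\ge0$.

(b) $b_0\ge b_2\lambda_2\lambda_3$. The difference is the intercept at $x=0$ of the chord of $g$ through $\lambda_2$ and $\lambda_3$. It is nonnegative because $g(x)/x$ decreases.

(c) $b_1\ge0$. The function $g(\sqrt y)=1+\sum_{r\ge1}2y/(y+4\pi^2r^2)$ is concave. If $b_1$ were negative, then $g(\sqrt y)-b_0-b_1\sqrt y-b_2y$ would be strictly concave with three zeros, which is impossible.

Together with Eq.~(\ref{Rx}), these give
\[
R_{g/x}=(b_0-b_2\lambda_2\lambda_3)R_{1/x}+b_1R_1+b_2(R_x+\lambda_2\lambda_3R_{1/x})\ge0.
\]
For $n=3$, we use the chord $b_0+b_1x$ through $\lambda_1$ and $\lambda_2$. Both coefficients are nonnegative, since $g$ increases and $g/x$ decreases. Also $R_1>0$ and $R_{1/x}=c_{jk}/\tau\ge0$, where $\tau>0$ is now the $2\times2$ minor. So the result again follows.

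\medskip\noindent
\textbf{Part (ii).} Let $G=e^{-A}$, $h_j=-\tilde A_{2j}$ for $j\ne2$, and $h=\sum_{j\ne2}h_j=\tilde A_{22}$. The $h_j$ need not be positive, but we claim that
\begin{equation}
h\ge1-G_{22}>0,\qquad h_1+h_3\ge0,\qquad h_1\ge-G_{21}.
\label{three}
\end{equation}
The first inequality follows from $2\tanh(x/2)\ge1-e^{-x}$ and the spectral theorem.

For the second, note that Eq.~(\ref{R}) holds for any real vector $m$, with $u$ defined by Eq.~(\ref{tanh}). Take $m=e_2$, for which $u_2=\pi_2h>0$ and $u_j=-\pi_2h_j$. Suppose that $u_1+u_3>0$, and let $\{j,k\}=\{1,3\}$ with $u_j\ge u_k$. By part (i), the numbers $V_s=R(e_s-e_4,e_j-e_4)$ satisfy $0\le V_s\le V_j$, with $V_4=0$ and $V_j>0$. Then
\[
0=m_j-m_4=\sum_su_sV_s\ge\big(u_j+\min\{u_k,0\}\big)V_j>0,
\]
which is a contradiction.

For the third, we use a Newton expansion as in the work of Micchelli and Willoughby \cite{MW}. Let $\Phi(x)=e^{-x}-2\tanh(x/2)$. For $x\ge0$, we have $\Phi'<0$ and $\Phi''>0$. With $y=1/(1+e^{-x})$ and $y^2(1-y)\le4/27$,
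\[
-e^{x}\Phi'''=1+4y^2-24y^3(1-y)\ge1+4y^2-\tfrac{32}{9}y\ge\tfrac{17}{81}.
\]
Newton interpolation at $\lambda_3,\lambda_2,\lambda_1,0$ therefore expresses $\Phi(A)$ as a multiple of the identity plus a positive combination of
\[
\lambda_3-A,\qquad(\lambda_3-A)(\lambda_2-A),\qquad(\lambda_3-A)(\lambda_2-A)(\lambda_1-A).
\]
Their off-diagonal $ij$ entries are, respectively,
\[
k_{ij},\qquad k_{ij}(\lambda_2+\lambda_3-A_{ii}-A_{jj})+\sum_{l\ne i,j}k_{il}k_{lj},\qquad\lambda_1\lambda_2\lambda_3\pi_j.
\]
These are all nonnegative. For the middle one, note that $A$ is diagonally similar to a symmetric matrix, whose diagonal is majorized by its eigenvalues (Schur's theorem \cite{Marshall}). So $A_{ii}+A_{jj}\le\lambda_2+\lambda_3$. Hence $\Phi(A)_{21}=G_{21}+h_1\ge0$, which proves Eq.~(\ref{three}).

We now return to the actual $m$ and $u$, labelled so that $m_1\ge m_3\ge m_4$. The condition $u_2\ge0$ reads $hm_2\ge\sum_{j\ne2}h_jm_j$. Thus
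\[
h(m_2-m_4)\ge h_1(m_1-m_3)+(h_1+h_3)(m_3-m_4)\ge-G_{21}(m_1-m_3).
\]
With $\kappa=G_{21}/(1-G_{22})$, it follows that $m_4\le m_2+\kappa(m_1-m_3)$.

Further, $u_1,u_2\ge0$ imply $f_1(0)\ge m_1$ and $f_2(0)\ge m_2\ge f_2(1)$. Since $G$ and $f(0)$ have nonnegative entries,
\[
f_2(1)\ge G_{21}f_1(0)+G_{22}f_2(0)\ge G_{21}m_1+G_{22}f_2(1).
\]
So $m_2\ge f_2(1)\ge\kappa m_1\ge\kappa m_3$. Combining the two estimates,
\[
m_3m_4\le m_2m_3+\kappa m_3(m_1-m_3)\le m_2m_3+m_2(m_1-m_3)=m_1m_2.
\]

\section{Exceeding $\eta_{\rm ub}$ with adjacent transitions}
\label{appC}

Take four levels, with hot rates $k_{ij}=\mu\sqrt{\pi_j/\pi_i}$ for $|i-j|=1$ and zero otherwise, and the analogous cold rates. Let $T_h\to\infty$ at fixed $T_c/T_h$. Both isochores then tend to $A=\mu\,\partial^{\mathsf T}\partial$, where $(\partial x)_i=x_{i+1}-x_i$. To first order in $1/T_h$, the limit cycle satisfies
\[
P-\pi=e^{-A}(P'-\pi),\qquad P'-\pi'=e^{-A}(P-\pi').
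\]
Hence $\delta=\tanh(A/2)(\pi-\pi')=\frac14\tanh(A/2)\,a$ to this order. The tail sums $M_i=\sum_{j>i}\delta_j$ obey $\delta=\partial^{\mathsf T}M$, so that
\begin{equation}
M=\frac14\Big[\frac\mu2-\frac{\mu^3}{24}L^2+O(\mu^5)\Big]\partial a,\qquad
(\partial a)_i=\omega_i\frac{T_i-T_c}{T_cT_h}.
\end{equation}
Here $L=\partial\partial^{\mathsf T}$ is tridiagonal with entries $(-1,2,-1)$, and $(L^2)_{31}=1$. Fix $\mu$ small enough that the matrix in brackets has a positive $(1,1)$ entry and a negative $(3,1)$ entry.

Choose the ratios $T_i/T_h$ so that $T_c<T_1=T_2<T_3<T_h$. Then take $\omega_2$ and $\omega_3$ sufficiently small compared with $\omega_1$, and finally $T_h$ sufficiently large. This gives $M_1>0>M_3$ and $Q_h=\sum_i\omega_iM_i>0$. It follows that
\[
(\eta-\eta_{\rm ub})\,Q_h=-\omega_3M_3\,\frac{T_3-T_1}{T_h}>0.
\]
So $\epsilon$ cannot be set to zero in Eq.~(\ref{ladder}).

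\begin{thebibliography}{99}

\bibitem{Quan} H. T. Quan, Y.-x. Liu, C. P. Sun, and F. Nori, Quantum thermodynamic cycles and quantum heat engines, Phys. Rev. E 76, 031105 (2007).

\bibitem{Uzdin} R. Uzdin and R. Kosloff, The multilevel four-stroke swap engine and its environment, New J. Phys. 16, 095003 (2014).

\bibitem{Thomas} G. Thomas and R. S. Johal, Coupled quantum Otto cycle, Phys. Rev. E 83, 031135 (2011).

\bibitem{Mehta} R. S. Johal and V. Mehta, Quantum heat engines with complex working media, complete Otto cycles and heuristics, Entropy 23, 1149 (2021).

\bibitem{Sonkar25} S. Sonkar and R. S. Johal, Operational constraints in quantum Otto engines: Energy-gap modulation and majorization, Entropy 27, 625 (2025).

\bibitem{Gelbwaser} D. Gelbwaser-Klimovsky, W. Kopylov, and G. Schaller, Cooperative efficiency boost for quantum heat engines, Phys. Rev. A 99, 022129 (2019).

\bibitem{Sonkar26} S. Sonkar and R. S. Johal, Virtual temperatures as a key quantifier for passive states in quantum thermodynamic processes, arXiv:2601.04905 (2026).

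\bibitem{Brunner} N. Brunner, N. Linden, S. Popescu, and P. Skrzypczyk, Virtual qubits, virtual temperatures, and the foundations of thermodynamics, Phys. Rev. E 85, 051117 (2012).

\bibitem{Skrzypczyk} P. Skrzypczyk, R. Silva, and N. Brunner, Passivity, complete passivity, and virtual temperatures, Phys. Rev. E 91, 052133 (2015).

\bibitem{Chand} S. Chand, S. Dasgupta, and A. Biswas, Finite-time performance of a single-ion quantum Otto engine, Phys. Rev. E 103, 032144 (2021).

\bibitem{Schnakenberg} J. Schnakenberg, Network theory of microscopic and macroscopic behavior of master equation systems, Rev. Mod. Phys. 48, 571 (1976).

\bibitem{Gonzalez} J. O. Gonz\'alez, J. P. Palao, and D. Alonso, Relation between topology and heat currents in multilevel absorption machines, New J. Phys. 19, 113037 (2017).

\bibitem{Raz} O. Raz, Y. Suba\c{s}\i, and C. Jarzynski, Mimicking nonequilibrium steady states with time-periodic driving, Phys. Rev. X 6, 021022 (2016).

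\bibitem{Davies} E. B. Davies, Markovian master equations, Commun. Math. Phys. 39, 91 (1974).

\bibitem{Gingrich} T. R. Gingrich, J. M. Horowitz, N. Perunov, and J. L. England, Dissipation bounds all steady-state current fluctuations, Phys. Rev. Lett. 116, 120601 (2016).

\bibitem{Shiraishi} N. Shiraishi and K. Saito, Information-theoretical bound of the irreversibility in thermal relaxation processes, Phys. Rev. Lett. 123, 110603 (2019).

\bibitem{MW} C. A. Micchelli and R. A. Willoughby, On functions which preserve the class of Stieltjes matrices, Linear Algebra Appl. 23, 141 (1979).

\bibitem{Marshall} A. W. Marshall, I. Olkin, and B. C. Arnold, {\it Inequalities: Theory of Majorization and Its Applications}, 2nd ed. (Springer, New York, 2011).

\end{thebibliography}
\end{document}
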